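\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ff}{\mathbf{f}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\begin{document}
\title{Raynaud's theta divisor has no abelian components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X$ be a smooth projective curve of genus $g\geq 2$ in characteristic $p>0$, and let $\Theta$ be the theta divisor of its bundle of locally exact differentials. We prove that no component of $\Theta$ is a translate of an abelian subvariety. This settles, for all $X$ and $p$, a problem studied by Raynaud and Tong. It is the codimension one case of a lower bound for the rank of the twisted Cartier operator along an arbitrary abelian subvariety of the Jacobian. We also prove that $\Theta$ is always irreducible and reduced when $p=3$, and give applications to torsion points on $\Theta$ and to $p$-ranks of abelian \'etale covers.
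\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of Riemann says that the line bundles of degree $g-1$ having a section on a curve of genus $g$ form an irreducible divisor. In characteristic $p>0$ a curve $X$ carries a second divisor of this kind, discovered by Raynaud \cite{R1} in 1982. Let $F:X\to X'$ be the relative Frobenius morphism and let $J'$ be the Jacobian of $X'$. The objects involved are the following.
\begin{itemize}
\item The bundle $B=F_*\OO_X/\OO_{X'}$ of locally exact differentials. It has rank $p-1$ and slope $g-1$.
\item The twisted Cartier operators $H^0(X,\Omega_X\otimes F^*L)\to H^0(X',\Omega_{X'}\otimes L)$, $L\in J'$, whose kernels are the spaces $H^0(X',B\otimes L)$.
\item The divisor $\Theta\subset J'$, supported on the set of $L$ with $H^0(X',B\otimes L)\neq0$. Raynaud's theorem is that this set is not the whole of $J'$.
\end{itemize}

The torsion points of order prime to $p$ on $\Theta$ detect the cyclic \'etale covers of $X$ whose Jacobians have a non-ordinary new part. For this reason $\Theta$ is the basic tool in the work of Pop and Sa\"{\i}di \cite{PS}, Raynaud \cite{R3} and Tamagawa \cite{Tamagawa} on the variation of the fundamental group in families of curves. A component of $\Theta$ which is a translate of an abelian subvariety would be a serious obstacle in such arguments; see the introduction to \cite{Tong}. It could contain no torsion points of order prime to $p$ at all, or else a whole coset of them. Translates of abelian subvarieties of higher codimension do occur in $\Theta$ (see \cite{R2} and Example \ref{ex} below). Thus one is led to ask \emph{whether $\Theta$ can have a component which is a translate of an abelian subvariety.}

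For $p=2$ the divisor $\Theta$ is a translate of Riemann's divisor, and there is no problem. For $p>2$, Raynaud \cite{R3} showed that at least one component is not such a translate. Tong \cite{Tong} studied the question systematically and excluded abelian components in three cases: for the generic curve, where he proved that $\Theta$ is geometrically integral and normal; for $p=3$; and for ordinary curves of genus $2$. He also gave examples where $\Theta$ is not normal, and asked whether $\Theta$ is always irreducible. For $p=3$ he proved that it is always reduced, and that it is irreducible when $g=2$. To our knowledge these are the best results to date.

In this paper we show that abelian components never occur. More generally, if $A\subset J'$ is an abelian subvariety with $1\leq\dim A\leq g-1$, then
\begin{equation}\label{intro}
h^0(X',B\otimes L)\leq g-1-\dim A
\end{equation}
for a general point $L$ of \emph{any} translate of $A$ (Theorem \ref{main}). We also answer the irreducibility question affirmatively for $p=3$ and all $g\geq2$ (Theorem \ref{three}). For $p\geq5$ we do not decide whether $\Theta$ is always irreducible.

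We now describe the argument section by section. Section \ref{Basic} collects standard facts on the Cartier operator, the Verschiebung $V$ of $J'$ and the divisor $\Theta$.

In Section \ref{Multi} we attach to a subgroup scheme $G\subset\ker V$ of order $p^r$ a unit $f$ in $k(X)\otimes\OO(G)$. It is a multi-valued function in the sense that it is defined only up to factors with zero differential, and $df/f$ is a regular differential. The main observation (Proposition \ref{span}) is that the coefficients of $f(P_1)\cdots f(P_r)$ span the function field of $X^r$ over its subfield of $p$-th powers. On the other hand, the $r\times r$ minors of the twisted Cartier operator on $X$ are computed by the Cartier operator on the top differential forms of $X^r$. Since the latter operator is not zero, these minors cannot all vanish on a coset of $G$ (Proposition \ref{minor}).

Section \ref{Geometry} contains the main results. Theorem \ref{coset} states that $\Theta$ contains no coset of a subgroup scheme of index $p$ in $\ker V$, except for cosets lying in $\ker V$ itself. Its rank version gives \eqref{intro}, because an abelian subvariety of dimension $a$ meets $\ker V$ in a subgroup scheme of order $p^a$. Raynaud's existence theorem is not used and is recovered along the way. The restriction of $\Theta$ to $\ker V$ itself is described by the Dirac property, which is the main tool of \cite{R3,Tong}. Comparing it with Theorem \ref{coset}, we find that no non-zero translation preserves $\Theta$, and we deduce the irreducibility for $p=3$.

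In Section \ref{Torsion} we take $k=\overline{\FF}_p$. We show that the points of order prime to $p$ are Zariski dense in $\Theta$. We also show that the maximal abelian \'etale cover of $X$ of exponent $\ell^n$ fails to be ordinary by at most $O(\ell^{(2g-4)n})$, a bounded amount in genus $2$.

\section{Basic Facts}\label{Basic}

The facts recalled here can be found in \cite{R1}, \cite[\S1]{Tong} and \cite{Mumford}.

\subsection{Definitions}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $X$ is a smooth connected projective curve of genus $g\geq2$ over $k$. We write $X'$ for its Frobenius twist, $F:X\to X'$ for the relative Frobenius morphism, and $\Omega$, $\Omega'$ for the canonical bundles. The function fields are $K=k(X)$ and $K'=k(X')=K^p$. We fix $t\in K\setminus K'$ and put $t'=t^p$. Then $1,t,\dots,t^{p-1}$ is a basis of $K$ over $K'$.

Let $J=\Pic^0(X)$ and $J'=\Pic^0(X')$. The homomorphism $V=F^*:J'\to J$ is the Verschiebung, an isogeny of degree $p^g$. Kernels and intersections of subgroups are understood scheme-theoretically. Every abelian subvariety $A\subset J'$ is the Frobenius twist of an abelian subvariety of $J$, and $V$ restricts to the Verschiebung of the latter. Hence
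\begin{equation}\label{order}
A\cap\ker V\quad\text{has order}\quad p^{\dim A}.
\end{equation}
We fix a Poincar\'e bundle $\cP$ on $X'\times J'$ and use the same letter for its restrictions.

\subsection{The Cartier operator}
There are exact sequences of vector bundles on $X'$,
\begin{gather}
0\to\OO_{X'}\to F_*\OO_X\xrightarrow{\ d\ }B\to0,\label{seq1}\\
0\to B\to F_*\Omega\xrightarrow{\ C\ }\Omega'\to0.\label{seq2}
\end{gather}
The Cartier operator $C$ is given at the generic point by $C(w\,dt)=c(w)\,dt'$, where $c:K\to K'$ is the $K'$-linear map taking the coefficient of $t^{p-1}$. The bundle $B$ has rank $p-1$ and degree $(p-1)(g-1)$. A line subbundle $\Lambda\subset B$ gives by adjunction a non-zero map $F^*\Lambda\to\Omega$, so
\begin{equation}\label{sub}
\deg\Lambda\leq(2g-2)/p.
\end{equation}

Let $K_r=k(X^r)$ and $K_r'=K_r^p$. For $w\in K$ we denote by $w(P_j)\in K_r$ its pull-back under the $j$-th projection, and we put $t_j=t(P_j)$. The monomials $t_1^{i_1}\cdots t_r^{i_r}$ with $0\leq i_j<p$ form a basis of $K_r$ over $K'_r$. Let $c_r:K_r\to K'_r$ take the coefficient of $(t_1\cdots t_r)^{p-1}$. Then
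\begin{equation}\label{product}
c_r\bigl(w_1(P_1)\cdots w_r(P_r)\bigr)=c(w_1)(P_1)\cdots c(w_r)(P_r).
\end{equation}
For a finite $k$-algebra $R$ we extend $d$, $c$ and $c_r$ by $R$-linearity; formula \eqref{product} then holds for $w_j\in K\otimes R$. We shall also use the elementary fact that $\det\bigl(w_i(P_j)\bigr)\neq0$ if $w_1,\dots,w_r\in K$ are linearly independent over $k$.

\subsection{The theta divisor}\label{theta}
Since $\chi(B)=0$, the direct image of $B\otimes\cP$ on $J'$ is locally computed, compatibly with base change, by a square matrix $u$. By definition, $\Theta$ is the closed subscheme with local equation $\det u=0$. It is an effective divisor algebraically equivalent to $(p-1)W$, where $W\subset J'$ is a translate of Riemann's theta divisor. Recall that $W$ is irreducible and defines the principal polarization of $J'$.

If $L\in J'\setminus\ker V$, then $L$ and $F^*L$ are non-trivial of degree $0$. Therefore $H^1(\Omega\otimes F^*L)=H^1(\Omega'\otimes L)=0$, and \eqref{seq2} gives maps
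\[
\cC_L:H^0(X,\Omega\otimes F^*L)\to H^0(X',\Omega'\otimes L),\qquad \ker\cC_L=H^0(X',B\otimes L).
\]
They are the fibres of a morphism $\cC$ between two vector bundles of rank $g-1$ on $J'\setminus\ker V$, whose formation commutes with base change. On this open set $\Theta$ is the zero scheme of $\det\cC$.

\section{Multi-valued Functions}\label{Multi}

In this section $G=\Spec R$ is a subgroup scheme of $\ker V$ of order $p^r$, $r\geq1$. It need not be reduced. We denote by $I\subset R$ the augmentation ideal and by $\Delta:R\to R\otimes R$ the comultiplication.

\subsection{The function attached to a subgroup}\label{function}
Since $G$ is finite and $V(G)=0$, the line bundle $F^*\cP$ on $X\times G$ is trivial. Fix a nowhere vanishing section $e$ of it. Choose a generator $s$ of $\cP$ over the semi-local ring $K'\otimes R$ and define
\[
f\in(K\otimes R)^{\times},\qquad e=f\cdot F^*s,\qquad \eta=\frac{df}{f}.
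\]
Another choice of $s$ multiplies $f$ by a unit of $K'\otimes R$ and does not change $\eta$. For any point $x\in X'$ we may take $s$ to be a generator over $\OO_{X',x}\otimes R$. Hence $\eta\in H^0(X,\Omega)\otimes R$, and we can write
\begin{equation}\label{eta}
\eta=\sum_{i=1}^n h_i\,dt\otimes x_i,
\end{equation}
where $h_1,\dots,h_n\in K$ are linearly independent over $k$, and so are $x_1,\dots,x_n\in R$.

On $X'\times G\times G$, the pull-back of $\cP$ under the group law is isomorphic to the tensor product of its pull-backs under the two projections. Under such an isomorphism the generators made from $s$ differ by a unit of $K'\otimes R\otimes R$, and those made from $e$ differ by a unit of $R\otimes R$. Thus
\begin{equation}\label{mult}
f_1f_2=v\cdot\Delta f,\qquad v\in(K'\otimes R\otimes R)^\times,
\end{equation}
where $f_1,f_2\in K\otimes R\otimes R$ are the pull-backs of $f$ under the two projections.

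\begin{lemma}\label{forms}\mbox{}
\begin{itemize}
\item[(i)] The elements $x_1,\dots,x_n$ generate the algebra $R$ and the ideal $I$.
\item[(ii)] We have $n\geq r$.
\end{itemize}
\end{lemma}
\begin{proof}
Taking the logarithmic derivative of \eqref{mult}, we get $\Delta x_i=x_i\otimes1+1\otimes x_i$. So the $x_i$ lie in $I$ and define a homomorphism $G\to\mathbb{G}_a^n$. Let $G_0=\Spec R_0$ be its kernel. Over $G_0$ we have $df=0$. If $s$ is a generator near $x$, this means that $f$ is a unit of $\OO_{X',x}\otimes R_0$. The local generators $fs$ of $\cP$ all pull back to $e$, so they glue to a trivialization of $\cP$ on $X'\times G_0$. Hence $G_0=0$, and $G\to\mathbb{G}_a^n$ is a closed immersion. This proves (i).

Put $\partial=d/dt$ and $h=\partial f/f=\sum_i h_i\otimes x_i$. We have $\partial^p=0$ on $K\otimes R$, and the operator $\partial+h$ is conjugate to $\partial$ by multiplication by $f$. Jacobson's identity $(\partial+h)^p=\partial^p+\partial^{p-1}(h)+h^p$ (see \cite[\S7.1]{Katz}) therefore gives
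\[
\sum_i h_i^p\otimes x_i^p=-\sum_i\partial^{p-1}(h_i)\otimes x_i.
\]
The $h_i^p$ are linearly independent over the perfect field $k$. Hence each $x_i^p$ is a $k$-linear combination of $x_1,\dots,x_n$. By (i), $R$ is then spanned by the monomials in the $x_i$ with all exponents less than $p$, whence $p^r\leq p^n$.
\end{proof}

\subsection{Passage to $X^r$}
Consider the unit
\[
\ff=f(P_1)\cdots f(P_r)\in(K_r\otimes R)^\times.
\]
By its \emph{coefficients} we mean the elements $\lambda(\ff)\in K_r$, where $\lambda$ runs over the $k$-linear forms on $R$.

\begin{proposition}\label{span}
The coefficients of $\ff$ span $K_r$ as a vector space over $K_r'$.
\end{proposition}
\begin{proof}
Let $S\subset K_r$ be their span, so that $\ff\in S\otimes R$. By \eqref{mult}, the product $\ff_1\ff_2$ equals $\Delta\ff$ times an element of $K'_r\otimes R\otimes R$, so it lies in $S\otimes R\otimes R$. Applying $\lambda\otimes\mu$, we see that $\lambda(\ff)\mu(\ff)\in S$. Thus $S$ is a non-zero finite-dimensional $K'_r$-subspace of a field and is closed under multiplication. It is therefore a field with $K_r^p\subset S\subset K_r$.

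Suppose that $S\neq K_r$. Then there is a non-zero derivation $\delta$ of $K_r$ vanishing on $S$. Extending it $R$-linearly and using \eqref{eta}, we have
\[
0=\frac{\delta\ff}{\ff}=\sum_{i=1}^n\Bigl(\sum_{j=1}^r h_i(P_j)\,\delta(t_j)\Bigr)\otimes x_i .
\]
As the $x_i$ are linearly independent, $\sum_j h_i(P_j)\delta(t_j)=0$ for every $i$. The $n\times r$ matrix $\bigl(h_i(P_j)\bigr)$ has rank $r$, because the $h_i$ are linearly independent and $n\geq r$ by Lemma \ref{forms}. So $\delta(t_j)=0$ for all $j$, and $\delta=0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{minor}
Let $L$ be a line bundle on $X'$, and let $\omega_1,\dots,\omega_r$ be linearly independent elements of $H^0(X,\Omega\otimes F^*L)$. Then
\[
C(\omega_1\otimes e)\wedge\dots\wedge C(\omega_r\otimes e)\neq0
\]
in the $r$-th exterior power of the $R$-module $H^0(X'\times G,\Omega'\otimes L\otimes\cP)$.
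\end{proposition}
\begin{proof}
Choose a non-zero rational section $m$ of $L$ and write $\omega_i=w_i\,dt\otimes F^*m$. The $w_i\in K$ are linearly independent over $k$, so $w=\det\bigl(w_i(P_j)\bigr)\neq0$. The generator $dt'\otimes m\otimes s$ identifies sections of $\Omega'\otimes L\otimes\cP$ with elements of $K'\otimes R$, and $C(\omega_i\otimes e)$ becomes $c(fw_i)$.

The map $(\varphi_1,\dots,\varphi_r)\mapsto\det\bigl(\varphi_i(P_j)\bigr)\in K'_r\otimes R$ is $R$-multilinear and alternating on $K'\otimes R$. It therefore suffices to show that it does not vanish at $\varphi_i=c(fw_i)$. Expanding the determinant and using \eqref{product}, we obtain
\[
\det\bigl(c(fw_i)(P_j)\bigr)=c_r\bigl(\det\bigl(f(P_j)w_i(P_j)\bigr)\bigr)=c_r(\ff\,w).
\]
If this were zero, we would have $c_r(\lambda(\ff)w)=0$ for all $\lambda$. Since $c_r$ is $K'_r$-linear, Proposition \ref{span} would imply that $c_r$ vanishes on $K_rw=K_r$, which is false.
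\end{proof}

\begin{remark}
If $G$ is reduced, the coefficients of $\ff$ are spanned by the products $f_\tau(P_1)\cdots f_\tau(P_r)$, where $\tau\in G(k)$ and $df_\tau/f_\tau$ is the regular logarithmic differential attached to $\tau$. The infinitesimal part of $G$ is what allows us to treat non-ordinary curves in the same way.
\end{remark}

\section{Geometry of the Theta Divisor}\label{Geometry}

\subsection{Cosets and abelian subvarieties}
\begin{theorem}\label{coset}
Let $L\in J'(k)$ be a point outside $\ker V$, and let $G\subset\ker V$ be a subgroup scheme of order $p^r$, $1\leq r\leq g-1$. Then the restriction of $\bigwedge^r\cC$ to the scheme $L+G$ is non-zero. In particular, if $r=g-1$, then $L+G$ is not a subscheme of $\Theta$.
\end{theorem}
\begin{proof}
The scheme $L+G$ is disjoint from $\ker V$, and the restriction of $\cC$ to it is the Cartier operator
\[
H^0(X\times G,\Omega\otimes F^*L\otimes F^*\cP)\to H^0(X'\times G,\Omega'\otimes L\otimes\cP).
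\]
Since $h^0(X,\Omega\otimes F^*L)=g-1\geq r$, Proposition \ref{minor} applies. For $r=g-1$ we have $\bigwedge^r\cC=\det\cC$, which is a local equation of $\Theta$.
\end{proof}

The following theorem is our main result.

\begin{theorem}\label{main}
Let $A\subset J'$ be an abelian subvariety of dimension $a$, $1\leq a\leq g-1$, and let $Z$ be any translate of $A$. Then
\[
h^0(X',B\otimes L)\leq g-1-a
\]
for all $L$ in a dense open subset of $Z$. In particular, no irreducible component of $\Theta$ is a translate of an abelian subvariety.
\end{theorem}
\begin{proof}
Choose $L_0\in Z\setminus\ker V$ and put $G=A\cap\ker V$. By \eqref{order}, $G$ has order $p^a$. The scheme $L_0+G$ is a subscheme of $Z\setminus\ker V$, so by Theorem \ref{coset} the morphism $\bigwedge^a\cC$ is non-zero on $Z\setminus\ker V$. This scheme is integral. Hence $\cC_L$ has rank at least $a$ on a dense open subset, and its kernel $H^0(X',B\otimes L)$ has dimension at most $g-1-a$ there. For $a=g-1$ this says that $Z\not\subset\Theta$.
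\end{proof}

\begin{remark}
The group scheme $\ker V$ has a composition series with factors of order $p$, so it always has a subgroup scheme of order $p^{g-1}$. Theorem \ref{coset} thus contains a proof of Raynaud's theorem that $\Theta\neq J'$.
\end{remark}

\begin{example}\label{ex}
The right-hand side in Theorem \ref{main} cannot be replaced by $0$ for all $a$. Let $p\equiv2\pmod3$, and let $\pi:X\to E$ be a cyclic triple cover of an elliptic curve with $\pi_*\OO_X=\OO_E\oplus M^{-1}\oplus M^{-2}$, where $\deg M=1$. It is branched at three points, and $g=4$. Take $L=\pi'^*N$ with $N\in\Pic^0(E')$ general. The eigenspaces of $\mu_3$ of weights $0,1,2$ have dimensions $0,1,2$, both in $H^1(X',L)$ and in $H^1(X,F^*L)$. The map $F^*$ multiplies weights by $p$, so it is not injective. By \eqref{seq1}, $\Theta$ contains the elliptic curve $\pi'^*\Pic^0(E')$.
\end{example}

\subsection{The stabilizer}
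The next lemma is a consequence of the Dirac property of $\Theta$ (see \cite{R3} and \cite[\S1]{Tong}). We include the short proof of the part that we need.

\begin{lemma}\label{dirac}
There are a subgroup scheme $G\subset\ker V$ of order $p^{g-1}$ and a point $\tau\in(\ker V)(k)$ such that $\tau+G$ is a subscheme of $\Theta$.
\end{lemma}
\begin{proof}
Apply Section \ref{function} to $\ker V=\Spec R$ itself. Let $u$ be a square matrix over $R$ as in Section \ref{theta}, so that $H^0(X'\times\ker V,B\otimes\cP)=\ker u$. This module is annihilated by $\det u$. It contains the image $df\otimes s=\eta\otimes e$ of $e$ under the map $d$ in \eqref{seq1}. Hence $(\det u)\,x_i=0$ for all $i$, and $(\det u)\,I=0$ by Lemma \ref{forms}.

If $\ker V$ is not connected, it follows that $\det u$ vanishes on every connected component other than that of the origin. Take for $G$ the inverse image of a subgroup of index $p$ in the group of components, and take $\tau\notin G$.

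If $\ker V$ is connected, then $R$ is a local complete intersection of dimension zero. Its socle is the annihilator of $I$ and is contained in every non-zero ideal. So $\det u$ vanishes on every proper closed subscheme, and we take $\tau=0$ and any $G$ of order $p^{g-1}$.
\end{proof}

\begin{theorem}\label{stab}
If $y\in J'(k)$ and the divisors $\Theta+y$ and $\Theta$ are equal, then $y=0$.
\end{theorem}
\begin{proof}
Since $\Theta$ is algebraically equivalent to $(p-1)W$, we have $(p-1)y=0$. Suppose that $y\neq0$. Then $y\notin\ker V$, because $\ker V$ is killed by $p$. With $G$ and $\tau$ as in Lemma \ref{dirac}, the scheme $y+\tau+G$ is contained in $\Theta+y=\Theta$. This contradicts Theorem \ref{coset} with $L=y+\tau$.
\end{proof}

\subsection{Characteristic three}
For $p=3$ the bundle $B$ has rank $2$. Theta divisors of rank $2$ bundles were studied by Raynaud \cite{R1} and, over $\mathbb{C}$, by Beauville \cite{Beauville}. We need the following elementary statement, valid in every characteristic.

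\begin{lemma}\label{ranktwo}
Let $\cE$ be a vector bundle of rank $2$ on $X'$, and let $U\subset H^0(\cE)$ be a subspace of dimension $2m$. Suppose that $\dim U\cap H^0(\Lambda)\leq m$ for every line subbundle $\Lambda\subset\cE$. Then there are $m$ distinct points of $X'$ at which no non-zero element of $U$ vanishes simultaneously.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $U(-x)$ for the subspace of sections vanishing at $x$. If $m\geq1$, then $U$ does not lie in a line subbundle, so $\dim U(-x)=2m-2$ for general $x$. It is enough to show that $\dim U(-x)\cap H^0(\Lambda)\leq m-1$ for general $x$ and all $\Lambda$.

This is clear if at most one $\Lambda$ satisfies $\dim U\cap H^0(\Lambda)=m$. Otherwise let $\Lambda_1\neq\Lambda_2$ be two such subbundles and put $U_i=U\cap H^0(\Lambda_i)$. Then $U=U_1\oplus U_2$, and for general $x$ we have $U(-x)=U_1(-x)\oplus U_2(-x)$ with summands of dimension $m-1$. The space $U(-x)\cap H^0(\Lambda)$ equals $U_2(-x)$ if $\Lambda=\Lambda_2$, and meets $U_2(-x)$ trivially otherwise. In both cases its dimension is at most $m-1$.
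\end{proof}

\begin{theorem}\label{three}
If $p=3$, then $\Theta$ is irreducible and reduced.
\end{theorem}
\begin{proof}
Suppose that $\Theta=D_1+D_2$ with non-zero effective divisors $D_i$. By means of the principal polarization, $D_i$ defines a non-zero endomorphism $\alpha_i$ of $J'$ fixed by the Rosati involution. Its eigenvalues are non-negative real algebraic integers, and $D_i$ is invariant under translation by any abelian subvariety contained in $\ker\alpha_i$ (see \cite[\S\S6, 8, 21]{Mumford}). We have $\alpha_1+\alpha_2=2$, so we can write
\[
\alpha_1=1+\beta,\qquad\alpha_2=1-\beta.
\]
The eigenvalues of $\beta$ are algebraic integers all of whose conjugates lie in $[-1,1]$. They are therefore $0$ or $\pm1$. Positivity of the Rosati involution excludes non-zero symmetric nilpotents, so $\beta^3=\beta$.

A symmetric idempotent in $\End J'$ other than $0$ and $1$ would decompose $J'$ into a product of principally polarized abelian varieties. This is impossible since $W$ is irreducible. As $\beta^2$ is a symmetric idempotent, either $\beta^2=1$ or $\beta=0$.

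Suppose that $\beta^2=1$. The non-zero abelian subvarieties $A_1=(1-\beta)J'$ and $A_2=(1+\beta)J'$ generate $J'$, and $A_i\subset\ker\alpha_i$. Their intersection is killed by $2$, so it is reduced. Its points preserve both $D_1$ and $D_2$, so it is trivial by Theorem \ref{stab}. Hence $J'=A_1\times A_2$, and the projection $(1+\beta)/2$ onto $A_2$ is a symmetric idempotent other than $0$ and $1$. This is a contradiction.

Suppose that $\beta=0$. Then $D_1$ is a translate of $W$. Since $W$ and $-W$ are translates of each other, there is a line bundle $N$ of degree $g-1$ on $X'$ such that $N(-E)\in\Theta$ for every effective divisor $E$ of degree $g-1$. In other words, the bundle $\cE=B\otimes N$, of rank $2$ and degree $4g-4$, satisfies
\begin{equation}\label{allE}
H^0(X',\cE(-E))\neq0\quad\text{for all such }E.
\end{equation}
By \eqref{sub}, every line subbundle $\Lambda\subset\cE$ has degree less than $2g-2$, so $h^0(\Lambda)\leq g-1$. The same bound on degrees shows that $\Hom(\cE,\Omega')=0$, so $h^0(\cE)=2g-2$ by the Riemann--Roch theorem. Now Lemma \ref{ranktwo}, with $U=H^0(\cE)$ and $m=g-1$, contradicts \eqref{allE}.
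\end{proof}

\section{Torsion Points}\label{Torsion}

In this section $k=\overline{\FF}_p$, so that all points of $J'$ are torsion points. We write $\Fr$ for the Frobenius endomorphism relative to a finite field $\FF_q$ of definition.

\subsection{Density}
The following corollary combines Theorem \ref{main} with an argument of Anderson and Indik \cite{AI}, extended to generating subvarieties by Poonen \cite{Poonen}. We reproduce that argument in the form needed.

\begin{corollary}\label{dense}
For every finite set $\Sigma$ of primes, the points whose order is prime to $\Sigma$ are Zariski dense in every irreducible component of $\Theta$.
\end{corollary}
\begin{proof}
Let $U$ be a non-empty smooth open subset of a component. We must find one such point in $U$. By Theorem \ref{main}, the differences of points of $U$ generate $J'$. So the map $U^{2m}\to J'$ given by $\sum_{i=1}^m(u_i-v_i)$ is dominant for some $m$.

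Call an \'etale isogeny a $\Sigma$-isogeny if all prime factors of its degree lie in $\Sigma$. If the inclusion $U\to J'$ lifts through a $\Sigma$-isogeny $\phi:A\to J'$, then so does $U^{2m}\to J'$. Thus $\deg\phi$ is at most the degree of the algebraic closure of $k(J')$ in $k(U^{2m})$. Choose $\phi$ of maximal degree, together with a lift $U\to A$. Then $U\times_AA_1$ is connected for every $\Sigma$-isogeny $A_1\to A$, since otherwise $U$ would lift further.

Let these data be defined over $\FF_q$, and let $\Gamma$ be the subgroup of elements of $A(\FF_q)$ of order prime to $\Sigma$. The Lang isogeny $\Fr-1$ induces a $\Sigma$-isogeny $A_1=A/\Gamma\to A$. By the Lang--Weil estimate, the smooth geometrically connected variety $U\times_AA_1$ has a point over $\FF_{q^n}$ for all large $n$. Its image $x\in A(\FF_{q^n})$ has the form $\Fr z-z$ with $\Fr^nz-z\in\Gamma$. Thus
\[
x+\Fr x+\dots+\Fr^{n-1}x\in\Gamma.
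\]
Take $n$ to be a large prime, outside $\Sigma$ and not dividing the order of $\Fr$ on $A[\ell](k)$ for any $\ell\in\Sigma$. Then the $\Sigma$-primary part $x_\Sigma$ of $x$, being fixed by $\Fr^n$, is fixed by $\Fr$. The displayed relation gives $nx_\Sigma=0$, so $x_\Sigma=0$. The point $\phi(x)\in U$ has order prime to $\Sigma$.
\end{proof}

\subsection{Abelian towers}
Fix a prime $\ell\neq p$. The next lemma is due to Boxall \cite{Boxall}; we recall the proof.

\begin{lemma}\label{box}
Let $Z$ be a closed subset of an abelian variety $A$ over $k$. The points of $\ell$-power order on $Z$ lie in a finite union of translates of abelian subvarieties, each translate being contained in $Z$.
\end{lemma}
\begin{proof}
We use induction on $\dim Z$. We may assume that $Z$ is irreducible and, after dividing by its reduced stabilizer, that $Z-y\neq Z$ for all $y\neq0$. Choose $\FF_q$ such that $A$ and $Z$ are defined over it and the points of $A[\ell^2]$ are rational. Then $\Fr^{\ell^j}-1$ acts on $A[\ell^\infty]$ as $\ell^j(\Fr-1)$ followed by an automorphism. Hence for every $x\in A[\ell^\infty]$ outside $A(\FF_q)$ there is a $j$ such that $y=\Fr^{\ell^j}x-x$ has order exactly $\ell$. If $x\in Z$, then $x\in Z\cap(Z-y)$. There are finitely many such intersections, and they have smaller dimension than $Z$.
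\end{proof}

Let $X_n\to X$ be the maximal abelian \'etale cover of exponent $\ell^n$. Its genus is $g_n=1+(g-1)\ell^{2gn}$. Denote its $p$-rank by $\sigma_n$.

\begin{corollary}\label{tower}
There is a constant $\kappa=\kappa(X,\ell)$ such that
\[
g_n-\sigma_n\leq\kappa\,\ell^{(2g-4)n}\quad\text{for all }n.
\]
In particular, $g_n-\sigma_n$ is bounded for every curve of genus $2$.
\end{corollary}
\begin{proof}
The number $\sigma_n$ is the dimension of the largest subspace of
\[
H^1(X_n,\OO_{X_n})=\bigoplus_{L\in J[\ell^n]}H^1(X,L)
\]
on which the $p$-th power map is bijective. This map sends $H^1(X,L)$ to $H^1(X,L^p)$. Let $L'\in J'$ be the Frobenius twist of $L$, so that $F^*L'=L^p$. By \eqref{seq1}, the map is bijective on this summand unless $L'=0$ or $L'\in\Theta$. Consequently $g_n-\sigma_n$ is at most $g$ times the number of points $y\in J'[\ell^n]$ such that $y=0$ or $p^iy\in\Theta$ for some $i\geq0$.

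By Lemma \ref{box} and Theorem \ref{main}, the points of $\ell$-power order on $\Theta$ lie in finitely many sets $y_j+A_j$, where $y_j$ is a torsion point and $A_j$ is an abelian subvariety of dimension at most $g-2$. Since $y$ is a multiple of $p^iy$, every non-zero point counted above lies in one of the algebraic subgroups $\mathbb{Z}y_j+A_j$. Each of these has $O(\ell^{(2g-4)n})$ points killed by $\ell^n$.
\end{proof}

\begin{remark}
Using only the existence of $\Theta$, the same argument gives the exponent $2g-2$. The improvement to $2g-4$ is exactly the absence of abelian components.
\end{remark}

\end{document}
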